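\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cl}[2]{\langle #1,#2\rangle}
\newcommand{\sq}[2]{\draw[fill=gray!30,very thin] ({#1},{#2}) rectangle ++(1,1);}

\title{A Short Proof that Polyominoes Fold into\\ Four and Five Distinct Boxes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the recent theorems that a polyomino of area 178 folds into four distinct boxes,
that one of area 358 folds into five, and that there are infinitely many examples of each kind.
Every net is one period of a strip defined by a few congruences,
and every folding is verified by looking only at the ends of its rows.
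The proof is self-contained and can be checked by hand.
\end{abstract}

\section{Introduction}

A box has many nets, and it can happen that one polyomino is a net of several noncongruent boxes.
The first examples, with two boxes, are due to Biedl et al.~\cite{Biedl}.
Infinite families were obtained for two boxes by Mitani and Uehara~\cite{MU}, and for three by Shirakawa and Uehara~\cite{SU}.
A computer search later brought the area for three boxes down to 106~\cite{Area106}.
Recently, Demaine, Shirakawa, Silverstein, Silverstein, Tardibuono, and Uehara~\cite{Source} reached four and five boxes.
We give a simpler proof of their two theorems:

\begin{theorem}[\cite{Source}]\label{th:four}
(1) The boxes $1\times1\times44$, $1\times2\times29$, $1\times5\times14$, and $1\times8\times9$
have a common polyomino net, of area $178$.
(2) Infinitely many polyominoes are common nets of four distinct boxes.
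\end{theorem}

\begin{theorem}[\cite{Source}]\label{th:five}
(1) The boxes $1\times2\times59$, $1\times3\times44$, $1\times4\times35$, $1\times8\times19$, and $1\times11\times14$
have a common polyomino net, of area $358$.
(2) Infinitely many polyominoes are common nets of five distinct boxes.
\end{theorem}

In~\cite{Source}, the four-box net is built in stages.
A ribbon is wound along billiard trajectories around four doubly covered rectangles,
notches and protrusions are added to it, and its sloping edges are tilted and then replaced by zigzags.
The five-box net is exhibited in a figure, and its infinite family comes from stretching 90 squares found by an AI search.
We know of no other proof of these theorems.

Our proof works on the grid from the start.
A single criterion (Lemma~\ref{lem:criterion}) reduces folding to counting squares and matching the ends of rows.
It shows that any polyomino forming one period of a certain strip folds into four boxes (Lemma~\ref{lem:four}),
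and that a well-chosen period folds into a fifth (Lemma~\ref{lem:five}).
The slope of the strip is a parameter, so the two small nets (Figure~\ref{fig:nets}) and the infinite families are verified together.
No billiards or deformations are needed, and no step relies on a figure or a computer.

Several ingredients come from earlier work.
From~\cite{Source} we take the box sizes, the view of a box as a doubly covered rectangle with its corners removed,
and the idea of a periodic strip with notches in shifted positions.
We do not claim that the nets themselves are new.
Folding one ribbon into many doubly covered rectangles goes back to Abel et al.~\cite{Abel},
and nets built row by row are studied in~\cite{Area106}.
Akiyama and Hirata~\cite{AH} describe a doubly covered square as the plane modulo half-turns,
and Takenov~\cite{Takenov} uses this description to verify common polyomino nets of doubly covered rectangles.
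We center the half-turns at grid squares instead of grid vertices, which gives boxes of positive volume.
Our criterion is a discrete relative of Conway's criterion for tiling by half-turns~\cite{Conway}.

\begin{figure}[tbp]
\centering
\begin{tikzpicture}[x=0.08cm,y=0.08cm]
\foreach \n/\lo/\hi in {0/0/1,1/0/1,2/0/1,3/0/1,4/1/2,5/1/2,6/1/2,7/0/3,8/0/3,9/1/4,10/1/4,11/1/2,12/1/1,13/0/1,14/0/2,15/0/2,16/1/3,17/1/3,18/0/3,19/0/4,20/0/4,21/1/2,22/1/1,23/1/1,24/1/2,25/0/2,26/0/2,27/1/3,28/1/3,29/1/4,30/2/4,31/2/3}
  {\foreach \k in {\lo,...,\hi}{\sq{3*\n+\k}{4*\n}}}
\foreach \m in {1,2,3}{\foreach \k in {0,1}{
  \foreach \n in {0,...,29}{\sq{3*\n+\m+\k}{4*\n+\m}}
  \foreach \n in {6,7,8,9,10,16,17,18,19,20,26,27,28,29,30}{\sq{3*\n+\m+\k+2}{4*\n+\m}}}}
\begin{scope}[shift={(45,0)}]
\foreach \n in {0,...,29}{\foreach \k/\m in {1/0,2/0,2/1,3/1,4/1}{\sq{3*\n+\k}{2*\n+\m}}}
\foreach \n in {0,1,2,3,7,8,13,14,15,18,19,20,25,26}{\sq{3*\n}{2*\n}}
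\foreach \n in {0,1,4,5,9,10,14,15,16,19,20,24,25,29}{\sq{3*\n+3}{2*\n}}
\end{scope}
\end{tikzpicture}
\caption{The five-box net of area 358 (left) and the four-box net of area 178 (right) defined in this paper.}
\label{fig:nets}
\end{figure}

\section{Preliminaries}

A \emph{cell} is a closed axis-parallel unit square centered at a point of $\Z^2$, and we name it by its center.
A \emph{polyomino} is a finite edge-connected union of cells.
All our polyominoes are \emph{row-convex}: in each row, their cells are consecutive.
In particular, they are simple polygons, with no slits.
The \emph{left neighbor} of such a row is the cell just before its first cell,
and its \emph{right neighbor} is the cell just after its last cell.

The surface of a box with positive integer sides is divided into unit squares.
A polyomino $P$ \emph{folds into} the box, or is a \emph{net} of it,
if a continuous map on $P$ carries the cells isometrically onto these squares, using each square exactly once.
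Boxes are \emph{distinct} if they are not congruent.

\section{Polyominoes that fold into four boxes}

\subsection{Basic Ideas}

Let $A,B\ge2$ be integers, and fix a coset of $A\Z\times B\Z$ in $\Z^2$. We call its cells \emph{pivots}.
The half-turns about the pivots generate a group, which also contains all translations in $2A\Z\times2B\Z$.
Two cells are \emph{equivalent} if an element of this group maps one to the other.

\begin{lemma}\label{lem:criterion}
Let $P$ be a row-convex polyomino with exactly $2AB-2$ cells and at least $2B$ rows.
Suppose that each left or right neighbor of a row of $P$ is a pivot or is equivalent to a cell of $P$.
Then $P$ folds into the box $1\times(A-1)\times(B-1)$.
\end{lemma}

\begin{proof}
Let $X$ be the set of cells equivalent to a cell of $P$.
The group preserves pivots and horizontal adjacency,
so a horizontal step from a cell of $X$ lands in $X$ or on a pivot.
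In the latter case, the half-turn about that pivot shows that one more step lands in $X$ again.
Hence a row of the plane that meets $X$ lies in $X$, except possibly for its pivots.
Every row meets $X$, because $P$ has $2B$ consecutive rows and $X$ is invariant under translation by $(0,2B)$.
Thus $X$ contains every cell that is not a pivot.

To write down the folding, assume that the origin is a pivot.
Let $(p_A(x),q_A(x))$, for real $x$, travel at unit speed around the boundary of the rectangle $[0,A-1]\times[-\frac12,\frac12]$,
passing through $(0,0)$ at $x=0$.
Then $p_A$ is even, $q_A$ is odd, and both have period $2A$.
On the unit interval centered at an integer $i$, the function $p_A$ is constant if $A\mid i$;
otherwise $q_A$ is constant and equal to $\pm\frac12$.
Define $p_B,q_B$ likewise, and put
\[
 \Phi(x,y)=\bigl(p_A(x),\ p_B(y),\ 2q_A(x)q_B(y)\bigr).
\]
This map is continuous and invariant under the group.
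It carries the following six rectangles of cells $(i,j)$ isometrically onto the six faces of
$[0,A-1]\times[0,B-1]\times[-\frac12,\frac12]$:
\[
\begin{array}{lll}
0<i<A\ \text{ or }\ {-A}<i<0, & \text{with } 0<j<B & \text{(top and bottom)},\\
i=0\ \text{ or }\ i=A, & \text{with } 0<j<B & \text{(two sides)},\\
j=0\ \text{ or }\ j=B, & \text{with } 0<i<A & \text{(the other two sides)}.
\end{array}
\]
None of these cells is a pivot, so each is equivalent to a cell of $P$.
Therefore each of the $2AB-2$ squares of the box is the isometric image under $\Phi$ of a cell of $P$.
Since $P$ has exactly $2AB-2$ cells, this correspondence is a bijection.
\end{proof}

\subsection{The Strip}

Fix an integer $b\ge2$ not divisible by 3. We use the sheared coordinates
\[
 \cl ts=(t+3s,\ bs).
\]
Thus rows are indexed by $s\in\frac1b\Z$, and $t$ increases in steps of 1 along a row.
Since $3\nmid b$, a cell has integer $t$ if and only if it has integer $s$.
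The half-turn about $\cl{t_0}{s_0}$ sends $\cl ts$ to $\cl{2t_0-t}{2s_0-s}$.

A \emph{width function} is a function $w\colon\mathbb{R}\to\{2,3,4\}$ such that
\begin{equation}\label{eq:w}
 w(s)+w(2d-s)=6\qquad\text{for all $s$ and all integers }d\equiv1\pmod5 .
\end{equation}
Such a function has period 10, and $w(d)=3$ for these $d$. Let
\begin{align*}
 E&=\{n\in\Z: n\bmod 6\in\{1,2\}\ \text{ or }\ n\bmod 15\in\{0,3\}\},\\
 F&=\{n\in\Z: n\bmod 5\in\{0,4\}\ \text{ or }\ n\bmod 15=1\}.
\end{align*}
The \emph{strip} $S$ of width $w$ consists of the cells
\[
 \cl ts\ \text{ with }0<t<w(s),\qquad
 \cl0n\ \text{ with }n\in E,\qquad
 \cl{w(n)}n\ \text{ with }n\in F.
\]
The sets $E$ and $F$ are chosen so that each side of $S$ can be glued to itself in two ways.
The $2\times2$ combinations will give four boxes.

\begin{lemma}\label{lem:match}
Let $c\equiv6$ or $12$, and let $d\equiv6$ or $11$, modulo $15$.
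\begin{enumerate}
\item[(1)] If $s\in c+15\Z$, the left neighbor of row $s$ of $S$ is $\cl0s$.
Otherwise, the half-turn about $\cl0c$ sends it to the first cell of row $2c-s$.
\item[(2)] If $s\in d+15\Z$, the right neighbor of row $s$ of $S$ is $\cl3s$.
Otherwise, the half-turn about $\cl3d$ sends it to the last cell of row $2d-s$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The map $n\mapsto2c-n$ exchanges the residues $1,2$ with $5,4$ modulo 6.
On the multiples of 3, taken modulo 15, it fixes $c$ and exchanges $0,3$ with $12,9$ (if $c\equiv6$) or with $9,6$ (if $c\equiv12$).
So $E$ avoids $c+15\Z$, which gives the first assertion,
and for every other integer $n$, exactly one of $n$ and $2c-n$ lies in $E$.

The half-turn changes the sign of $t$.
If $s\notin\Z$, the left neighbor has $-1<t<0$, and its image has $0<t<1$.
If $s\in E$, the left neighbor has $t=-1$, and row $2c-s$ starts at $t=1$.
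For the remaining integers $s\notin c+15\Z$, the left neighbor has $t=0$, and row $2c-s$ starts at $t=0$.

(2) The map $n\mapsto2d-n$ exchanges the residues $0,4$ with $2,3$ modulo 5.
Among the remaining residues $1,6,11$ modulo 15, it fixes $d$ and exchanges the other two.
So $F$ avoids $d+15\Z$, and for every other integer $n$, exactly one of $n$ and $2d-n$ lies in $F$.
By~\eqref{eq:w}, the half-turn about $\cl3d$ changes the sign of $w(s)-t$.
We now argue as in (1), with $w(s)-t$ in place of $t$.
\end{proof}

The strip is invariant under translation by $\cl0{30}$.
A \emph{period} of $S$ is a subset of $S$ that contains exactly one of the cells $\cl t{s+30k}$, $k\in\Z$, for each cell $\cl ts$ of $S$.

\begin{lemma}\label{lem:four}
Let $P$ be a row-convex polyomino that is a period of $S$. Then $P$ has area $90b-2$ and folds into the boxes
\[
 1\times2\times(15b-1),\quad 1\times8\times(5b-1),\quad 1\times14\times(3b-1),\quad 1\times44\times(b-1).
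\]
\end{lemma}

\begin{proof}
We count the cells of $S$ in the $30b$ rows $0\le s<30$.
By~\eqref{eq:w}, the average of $w$ over these rows is 3.
Row $s$ has $w(s)$ cells with $0<t<w(s)$, or one fewer if $s\in\Z$.
Each of $E$ and $F$ consists of 14 residue classes modulo 30.
So the area is $90b-30+14+14=90b-2$. Also, $P$ has at least $30b$ rows.

Choose a line of the following table, and take $\cl0c+(A\Z\times B\Z)$ as the set of pivots.
\[
\begin{array}{cc|cc|c}
 A&B&c&d&\cl3d-\cl0c\\ \hline
 3&15b&6&6&(3,\,0)\\
 9&5b&6&11&(18,\,5b)\\
 15&3b&12&6&(-15,\,-6b)\\
 45&b&12&11&(0,\,-b)
\end{array}
\]
In each case $2AB-2=90b-2$ and $2B\le30b$.
Both the vector in the last column and $\cl0{15}=(45,15b)$ lie in $A\Z\times B\Z$.
Hence all cells $\cl0{c+15k}$ and $\cl3{d+15k}$ are pivots,
and the translation by $\cl0{30}$ is in the group.
The latter fact shows that every cell of $S$ is equivalent to a cell of $P$.
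A neighbor of a row of $P$ either lies in $S$ or is a neighbor of a row of $S$.
In the second case it is a pivot or is equivalent to a cell of $S$, by Lemma~\ref{lem:match}.
So Lemma~\ref{lem:criterion} applies.
\end{proof}

To check connectivity, we use the following observation.
\begin{itemize}
\item[($*$)] If two consecutive rows each contain all cells with $\alpha<t<\beta$, and $\beta-\alpha>1+3/b$, then they share a column.
\end{itemize}
Indeed, the two corresponding open intervals of $x=t+3s$ differ by a shift of $3/b$.
Their intersection is longer than 1, so it contains an integer.

\begin{proof}[Proof of Theorem~\ref{th:four}]
Take the constant width $w=3$, and let $P$ consist of the rows $0\le s<30$ of $S$.
Since $3>1+3/b$, it is a polyomino by~($*$), and Lemma~\ref{lem:four} applies.
The choice $b=2$ gives (1).
If $b$ is even, each of the four boxes has exactly one even side, namely $2$, $8$, $14$, or $44$, so they are distinct.
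The choices $b=2,4,8,\dots$ therefore give (2).
\end{proof}

\section{Polyominoes that fold into five boxes}

Lemma~\ref{lem:four} leaves us free to choose the width function and the period.
We use this freedom to gain a fifth folding.
Let $b\ge4$, still with $3\nmid b$, and let $w$ be the function of period 10 with
\[
 w(s)=2\ \text{ for }1<s<6,\qquad w(s)=4\ \text{ for }6<s<11,\qquad w(1)=w(6)=3.
\]
It satisfies~\eqref{eq:w}. From the strip $S$ of this width we take the period
\[
 P=\{\cl ts\in S: t<2,\ 0\le s<30\}\ \cup\ \{\cl ts\in S: t\ge2,\ 1<s\le31\}.
\]
It is row-convex. Its rows $0\le s<30$ contain all cells with $0<t<2$,
and its rows $26<s\le31$ contain all cells with $2<t<4$.
Since $2>1+3/b$, it is a polyomino by~($*$).
The definition gives the following ranges of $t$ in the integer rows near the two ends of $P$.
\[
\begin{array}{r|ccccccc|cccc||cccc|ccc}
 s&0&1&2&3&4&5&6&7&8&9&10&25&26&27&28&29&30&31\\ \hline
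 \text{first}&0&0&0&0&1&1&1&0&0&1&1&0&0&1&1&1&2&2\\
 \text{last}&1&1&1&1&2&2&2&3&3&4&4&2&2&3&3&4&4&3
\end{array}
\]

\begin{lemma}\label{lem:five}
The polyomino $P$ folds into the box $1\times4\times(9b-1)$.
\end{lemma}

\begin{proof}
We apply Lemma~\ref{lem:criterion} with $A=5$ and $B=9b$.
The area $90b-2$ is as required, and $P$ has more than $18b$ rows.
As pivots we take $(1,3b)+(5\Z\times9b\Z)$. They include
\begin{align*}
 \cl2{3}&=(11,3b),& \cl0{12}&=(36,12b),\\
 \cl3{21}&=(66,21b),& \cl1{30}&=(91,30b).
\end{align*}
The group also contains the translation $\tau$ by $\cl{-4}{18}=(50,18b)$.
The following five cases cover both neighbors of every row $0\le s\le31$.
In each case, every neighbor that is not a pivot is sent into $P$.
\begin{enumerate}
\item \emph{Left neighbors for $0\le s\le24$.}
These rows start as in $S$, so we use Lemma~\ref{lem:match}(1) with $c=12$.
The only exceptional neighbor is the pivot $\cl0{12}$.

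\item \emph{Right neighbors for $11\le s\le31$.}
These rows end as in $S$, so we use Lemma~\ref{lem:match}(2) with $d=21$.
The only exceptional neighbor is the pivot $\cl3{21}$.

\item \emph{Right neighbors for $0\le s\le6$.}
We use the half-turn about $\cl23$.
If $s\notin\Z$, the neighbor has $2<t<3$, and its image has $1<t<2$.
For $s=3$ the neighbor is the pivot.
The neighbors $\cl2s$ for $s=0,1,2$ go to $\cl2{6-s}$,
and the neighbors $\cl3s$ for $s=4,5,6$ go to $\cl1{6-s}$.

\item \emph{Left neighbors for $29\le s\le31$.}
We use the half-turn about $\cl1{30}$.
If $29<s<30$, the neighbor has $-1<t<0$, and its image has $2<t<3$.
If $30<s<31$, the neighbor has $1<t<2$, and its image has $0<t<1$.
For $s=30$ the neighbor is the pivot.
The neighbors $\cl0{29}$ and $\cl1{31}$ go to $\cl2{31}$ and $\cl1{29}$.

\item \emph{Right neighbors for $6<s<11$, and left neighbors for $24<s<29$.}
The translation $\tau$ sends $\cl4s$ to $\cl0{s+18}$.
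For $6<s<11$, row $s$ is bounded on the right by the line $t=4$, and row $s+18$ is bounded on the left by the line $t=0$.
For $s=7,8,9,10$, exactly one of the cells $\cl4s$ and $\cl0{s+18}$ lies in $P$.
Hence $\tau$ places each row $6<s<11$ immediately to the left of row $s+18$.
So $\tau$ sends these right neighbors into $P$, and $\tau^{-1}$ sends these left neighbors into $P$.\qedhere
\end{enumerate}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:five}]
The polyomino $P$ folds into the four boxes of Lemma~\ref{lem:four} and the box of Lemma~\ref{lem:five}.
For $b=4$ its area is 358, and the boxes are
$1\times2\times59$, $1\times8\times19$, $1\times14\times11$, $1\times44\times3$, and $1\times4\times35$.
This gives (1).
For $b=4,8,16,\dots$, the five boxes are distinguished by their unique even sides $2,8,14,44,4$. This gives (2).
\end{proof}

\section{Concluding Remarks}

We have derived both theorems of~\cite{Source} from one strip and one criterion.
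In four of the foldings, the two ends of the period are joined to each other,
and each side of the strip is glued to itself in one of two ways.
The fifth folding is of a different kind, since it folds each end onto itself.

The hypothesis $b\ge4$ was used only for connectivity.
For $b=2$ the set $P$ of the previous section has 178 cells and passes all five matching tests, but it is disconnected.
It would be interesting to know whether another choice of cells gives a five-box net of area 178,
and whether Lemma~\ref{lem:criterion} helps with the question of six boxes raised in~\cite{Source}.

\end{document}
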